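# A short proof of the two-solution theorem for singular Kirchhoff problems in Musielak–Orlicz spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guarnotta and Winkert proved that a degenerate Kirchhoff problem with a singular and a superlinear reaction has two positive solutions of opposite energy sign. We give a short proof under weaker hypotheses. We regularize the singular term, take almost critical points, and pass to the limit in one convexity inequality. That inequality gives the convergence of the energies, the positivity of the limit, and the equation. The proof needs no Nehari manifold, second derivatives, $(S_+)$ property or strong convergence of gradients.

## 1. Introduction

### The problem

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded Lipschitz domain. For $\lambda>0$ consider

$$
-m(\phi(u))\operatorname{div}\Big(H_s(x,|\nabla u|)\frac{\nabla u}{|\nabla u|}\Big)=\lambda f(u)+g(u),\quad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
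\tag{P}
$$

where $\phi(u)=\int H(x,|\nabla u|)$ and $H_s=\partial_sH$. Unmarked integrals are over $\Omega$.

Here $H$ is a generalized $N$-function. That is, $H$ is measurable in $x$, continuous and convex in $s\ge 0$, and positive for $s>0$, and $H(x,s)/s$ tends to $0$ as $s\to0$ and to $\infty$ as $s\to\infty$. The space $L^H$ has the norm
$$\|w\|_H=\inf\Big\{t>0:\int H(x,|w|/t)\le1\Big\}.$$
We write $X=W_0^{1,H}(\Omega)$ for the closure of $C_c^\infty(\Omega)$ in $W^{1,H}=\{u\in L^H:|\nabla u|\in L^H\}$.

As in [11], we assume the following throughout.

- The function $m:[0,\infty)\to[0,\infty)$ is continuous, nondecreasing, and positive on $(0,\infty)$. The degenerate case $m(0)=0$ is allowed.
- The functions $f,g:(0,\infty)\to(0,\infty)$ are continuous, and $\liminf_{s\to0^+}f(s)\in(0,\infty]$.
- The function $H(x,\cdot)$ is $C^1$, and the infimum $p$ and supremum $q$ of $sH_s/H$ satisfy $1<p\le q<p^*$. Here $p^*=Np/(N-p)$ if $p<N$, and $p^*=\infty$ otherwise.
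- The embedding $W^{1,H}\hookrightarrow L^H$ is compact.

We also keep the conventions on the function space under which [11] works:

$$
H(\cdot,1)\in L^1(\Omega),\qquad L^H\hookrightarrow L^p(\Omega).
\tag{S}
$$

The first is part of the definition of $W_0^{1,H}$ in [11, Section 2]. The second is used in [11, Lemma 3.2], and follows from the condition $\inf_xH(x,1)>0$ of [11, Theorem 2.5]. Section 5 shows that it cannot be omitted.

Let $M,F,G$ be the primitives of $m,f,g$ that vanish at $0$. The energy of a nonnegative $u\in X$ is

$$
J(u)=E(u)-\lambda\int F(u)-\int G(u),\qquad E(u)=M(\phi(u)).
$$

A *weak solution* of (P) is a function $u\in X$ with $u>0$ a.e. such that, for every $h\in X$, both $f(u)h$ and $g(u)h$ are integrable and

$$
m(\phi(u))\int H_s(x,|\nabla u|)\frac{\nabla u}{|\nabla u|}\cdot\nabla h=\int\big(\lambda f(u)+g(u)\big)h .
\tag{1}
$$

**Theorem 1** (Guarnotta–Winkert [11, Theorem 1.1]). *Suppose that $m,f,g$ are $C^1$, that $H(x,\cdot)\in C^2(0,\infty)$, and that for $s>0$*

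$$
\frac{sm'}{m}\le\eta,\qquad 0<l_-\le\frac{sH_{ss}}{H_s}\le l_+,\qquad -\gamma_+\le\frac{sf'}{f}\le-\gamma_-,\qquad r_--1\le\frac{sg'}{g}\le r_+-1,
$$

*where $1-p<\gamma_-\le\gamma_+<1$ and $q\eta+l_++1<r_-\le r_+<p^*$. Then there is $\Lambda>0$ such that, for every $\lambda\in(0,\Lambda)$, problem (P) has weak solutions $u,v$ with $J(u)<0<J(v)$.*

### Previous proofs

The only proof of Theorem 1 that I know is the one in [11]. It follows the Nehari method of Sun, Wu and Long [13] and unifies several earlier results, including the double phase Kirchhoff case [3]. It splits the Nehari set into three parts, analyses the critical points on every ray, and minimizes on two of the parts. It then uses uniform convexity and the $(S_+)$ property to get strong convergence, and the implicit function theorem to remove the constraint. After the preliminaries, this takes twelve lemmas and propositions.

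Esmailnejad, Khademloo and Rasouli [10] recently gave a leaner form of this method for a different equation, with anisotropic variable exponents, power nonlinearities and no Kirchhoff term. They avoid strong convergence and the implicit function theorem. They still need coercivity on the Nehari set, the classification of critical points on rays, a nonvanishing estimate, and continuity of the radial projection.

Mountain pass arguments have also been used for related singular problems. For example, [5] uses one together with a Hardy–Sobolev inequality.

### What is new

The proof below needs none of these steps. They are replaced by one short lemma (Lemma 4), which produces both solutions. The remaining ingredient is the classical mountain pass lemma for smooth functionals, without any compactness condition. We include its short proof from Ekeland's principle.

Since we never differentiate $m$, $f$, $g$ or $H_s$, we obtain a stronger result.

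**Theorem 2.** *The conclusion of Theorem 1 holds if, in place of its hypotheses, for all $s>0$*

$$
sm(s)\le\theta M(s),\qquad sf(s)\le C(s^\alpha+s^a),\qquad rG(s)\le sg(s)\le RG(s),
\tag{A}
$$

*where $0<\alpha\le a<p$ and $q\theta<r\le R<p^*$.*

Thus $m,f,g$ need only be continuous, strict convexity of $H$ is not assumed, and oscillating singularities such as $f(s)=s^{-1/2}(2+\sin(1/s))$ are allowed.

The proof also treats singular and nonsingular $f$ alike. As written, the argument in [11] uses $\gamma_->0$ in Lemma 4.2, and $F(s)/s\to\infty$ as $s\to0^+$ in Lemma 5.5. Both fail for the admissible choice $f\equiv1$.

Several underlying ideas are known. Regularizing the singularity goes back to Crandall, Rabinowitz and Tartar [6]. The combination of a local minimum and a mountain pass is that of Ambrosetti, Brezis and Cerami [1]. Expressing criticality by a convexity inequality follows Minty's monotonicity method and Szulkin [14]. Our test function $|u+th|$ is a variant of the function $(u+th)^+$ used in [11, 13]. A term $\int_{\{u=0\}}|h|$ is used in [7] to show that the zero set of a minimizer is null. The contribution here is the limit inequality (7) and the observation that it settles compactness, positivity and the equation together.

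## 2. Preliminaries

Besides basic functional analysis, integration theory and the classical Sobolev embeddings, we quote two results.

- **Reflexivity** [12, Theorem 3.6.6]. If $H(x,s)/s^p$ is nondecreasing and $H(x,s)/s^q$ is nonincreasing in $s$, with $1<p\le q<\infty$, then $L^H$ is a reflexive Banach space. See also [8] for background on these spaces.
- **Ekeland's principle** [9]. Let $\Psi$ be real-valued, lower semicontinuous and bounded below on a complete metric space $(\Gamma,d)$. For every $\zeta_0\in\Gamma$ and $\varepsilon>0$ there is $\zeta\in\Gamma$ such that $\Psi(\zeta)\le\Psi(\zeta_0)$ and $\Psi(\xi)\ge\Psi(\zeta)-\varepsilon d(\xi,\zeta)$ for all $\xi\in\Gamma$.

### Theorem 2 implies Theorem 1

If a positive function $\kappa$ satisfies $\mu\kappa\le t\kappa'\le\nu\kappa$ on $(0,\infty)$, then $t^{-\mu}\kappa$ is nondecreasing and $t^{-\nu}\kappa$ is nonincreasing. Hence

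$$
\min\{t^\mu,t^\nu\}\,\kappa(1)\le\kappa(t)\le\max\{t^\mu,t^\nu\}\,\kappa(1).
\tag{2}
$$

Now let $y>0$ satisfy $\mu-1\le sy'/y\le\nu-1$ with $\mu>0$, that is, $\mu y\le(sy)'\le\nu y$. Applying (2) to $sy(s)$, and then integrating from $0$, we get

$$
sy(s)\le y(1)(s^\mu+s^\nu),\qquad \mu\int_0^sy\le sy(s)\le\nu\int_0^sy .
$$

Under the hypotheses of Theorem 1, the choices $y=m,f,g$ give (A) with
$$\theta=1+\eta,\quad \alpha=1-\gamma_+,\quad a=1-\gamma_-,\quad r=r_-,\quad R=r_+.$$
The choice $y=H_s(x,\cdot)$ gives $q\le1+l_+$, so $q\theta\le q\eta+l_++1<r$.

From now on we assume only (A), and we put $k=q\theta<r$.

### The space $X$

By (2), applied to $t\mapsto H(x,ts)$, the integral $\int H(x,|w|)$ is finite for every $w\in L^H$ and equals $1$ when $\|w\|_H=1$. By (S), $X$ is isomorphic to a closed subspace of $(L^H)^{N+1}$ and embeds in $W_0^{1,p}(\Omega)$. So $X$ is reflexive and embeds compactly in $L^R(\Omega)$.

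We use the norm $\|u\|=\|\nabla u\|_H$ on $X$. It is equivalent to the Sobolev norm. Otherwise there would be $u_n\in X$ with $\|u_n\|_H=1$ and $\|\nabla u_n\|_H\to0$. A subsequence would converge in $L^H$, while $u_n\to0$ in $L^p$ by Poincaré's inequality, a contradiction.

If $u\in X$, then $|u|\in X$. Indeed, take $\varphi_n\in C_c^\infty$ with $\varphi_n\to u$ in $X$. The functions $(\varphi_n^2+n^{-2})^{1/2}-n^{-1}\in C_c^\infty$ are bounded in the reflexive space $X$ and converge to $|u|$ in $L^p$.

### The functional $E$

Call a functional $I:X\to\mathbb R$ *smooth* if it is continuous and Gâteaux differentiable, and $(u,h)\mapsto\langle I'(u),h\rangle$ is continuous on $X\times X$.

The functional $E$ is smooth, and $\langle E'(u),h\rangle$ is the left side of (1). This follows from dominated convergence. The map $\xi\mapsto H(x,|\xi|)$ is $C^1$ on $\mathbb R^N$, with gradient $0$ at the origin. If $|\nabla u|,|\nabla h|\le w\in L^H$, then the integrand on the left of (1) is bounded by $wH_s(x,w)\le qH(x,w)\in L^1$. Finally, if $w_n\to w$ in $L^H$, any subsequence with $\sum\|w_n-w\|_H<\infty$ converges a.e. and is dominated by $|w|+\sum|w_n-w|\in L^H$.

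Since $\phi$ is convex and $M$ is convex and increasing, $E$ is convex. Being continuous, it is weakly lower semicontinuous. Also $E(|u|)=E(u)$, and $E=M(1)>0$ on the unit sphere. From $M(s)\le sm(s)\le\theta M(s)$ we get

$$
pE(u)\le\langle E'(u),u\rangle\le kE(u).
\tag{3}
$$

Set $g=G=0$ on $(-\infty,0]$. Applying (2) to $t\mapsto E(tu)$ and $t\mapsto G(ts)$ gives

$$
\begin{aligned}
t^kE(u)&\le E(tu)\le t^pE(u), &\quad G(ts)&\le t^rG(s) &&\quad(0\le t\le1),\\
t^pE(u)&\le E(tu)\le t^kE(u), &\quad G(ts)&\ge t^rG(s) &&\quad(t\ge1).
\end{aligned}
\tag{4}
$$

Similarly, (2) and (A) give $0\le g(s)\le C(|s|^{r-1}+|s|^{R-1})$. In particular $g$ is continuous on $\mathbb R$.

### Almost critical points

The next lemma is the mountain pass theorem [2] without the Palais–Smale condition. The proof is the standard one; see [4].

**Lemma 3.** *Let $I$ be smooth, with $I\ge\sigma>0$ on the sphere $\|u\|=\rho>0$. Suppose $I(0)\le0$, and $I(e)\le0$ for some $e$ with $\|e\|>\rho$. Then for every $\varepsilon>0$ there is $v\in X$ with*

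$$
\sigma\le I(v)\le\max_{0\le t\le1}I(te),\qquad\|I'(v)\|_{X^*}\le\varepsilon .
$$

*Proof.* Let $\Gamma$ be the space of continuous paths $[0,1]\to X$ from $0$ to $e$, with the uniform metric. The function $\Psi(\zeta)=\max_tI(\zeta(t))$ is lower semicontinuous and at least $\sigma$. Take $\zeta$ from Ekeland's principle, with $\zeta_0(t)=te$. Let $K\subset(0,1)$ be the compact set on which $I\circ\zeta$ is maximal. It suffices to find $t\in K$ with $\|I'(\zeta(t))\|_{X^*}\le\varepsilon$.

Suppose there is none. Then each point of $K$ has a neighbourhood on which some fixed unit vector $h$ satisfies $\langle I'(\zeta(t)),h\rangle<-\varepsilon$. A finite partition of unity gives a continuous $h:[0,1]\to X$ with $\|h(t)\|\le1$, $h(0)=h(1)=0$, and $\langle I'(\zeta(t)),h(t)\rangle<-\varepsilon$ on $K$.

Let $t_n$ maximize $I(\zeta(t)+h(t)/n)$, and pass to a subsequence with $t_n\to t_*$. By the choice of $\zeta$,

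$$
I\big(\zeta(t_n)+h(t_n)/n\big)\ge\Psi(\zeta)-\varepsilon/n\ge I(\zeta(t_n))-\varepsilon/n .
$$

The first inequality gives $t_*\in K$. Comparing the outer terms and using the mean value theorem gives $\langle I'(\zeta(t_*)),h(t_*)\rangle\ge-\varepsilon$, a contradiction. ∎

## 3. The limit lemma

Let $\beta=\inf_{0<s\le2}f(s)>0$. Extend $f$ to a positive even function on $\mathbb R$, with $f(0)=\beta$. For $s\in\mathbb R$ and $n\ge1$ put

$$
F(s)=\int_0^sf,\qquad f_n(s)=f\big(|s|+\tfrac1n\big),\qquad F_n(s)=\int_0^sf_n .
$$

With $\tau=|s|+\frac1n$ we have $|sf_n(s)|\le\tau f(\tau)$ and $F_n(s)=\operatorname{sgn}(s)\big(F(\tau)-F(\frac1n)\big)$. By (A), both $\tau f(\tau)$ and $F(\tau)$ are at most $C(\tau^\alpha+\tau^a)$. Hence, with $C$ independent of $n$,

$$
|sf_n(s)|+|F_n(s)|\le C(1+|s|^a).
\tag{5}
$$

For the same reasons, whenever $s_n\to s$ in $\mathbb R$, including the case $s=0$,

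$$
F_n(s_n)\to F(s),\qquad s_nf_n(s_n)\to sf(s),\qquad\liminf_n f_n(s_n)\ge f(s).
\tag{6}
$$

Write $b=\lambda f+g$ and $b_n=\lambda f_n+g$. Both are positive on all of $\mathbb R$. Define

$$
J_n(u)=E(u)-\lambda\int F_n(u)-\int G(u),\qquad u\in X .
$$

For fixed $n$, the function $b_n$ is continuous and $b_n(s)\le C_n(1+|s|^{R-1})$. Since $X$ embeds compactly in $L^R$, the functional $J_n$ is smooth and weakly sequentially lower semicontinuous, with
$$\langle J_n'(u),h\rangle=\langle E'(u),h\rangle-\int b_n(u)h.$$

**Lemma 4.** *Let $\lambda>0$. Suppose that $J_n(u_n)$ is bounded and $\|J_n'(u_n)\|_{X^*}\to0$. Then (P) has a weak solution $u$ such that $J_n(u_n)\to J(u)$ along a subsequence.*

*Proof.* **Boundedness.** By (3), (5) and $rG(s)\le sg(s)$,

$$
C(1+\|u_n\|)\ge rJ_n(u_n)-\langle J_n'(u_n),u_n\rangle\ge(r-k)E(u_n)-C(1+\|u_n\|^a).
$$

By (4), $E(u_n)\ge M(1)\|u_n\|^p$ when $\|u_n\|\ge1$. As $r>k$ and $p>\max\{1,a\}$, the sequence $(u_n)$ is bounded.

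Pass to a subsequence such that $u_n\rightharpoonup u$ in $X$, $u_n\to u$ a.e. with a common majorant in $L^R$, and $E(u_n)\to\ell$. Then $\ell\ge E(u)$. By (5), (6) and dominated convergence,

$$
\int F_n(u_n)\to\int F(u),\qquad\int G(u_n)\to\int G(u),\qquad\int b_n(u_n)u_n\to\int b(u)u .
$$

**The limit inequality.** Let $z\in X$. Since $E$ is convex and $E(z)=E(|z|)$,

$$
E(z)-E(u_n)\ge\langle E'(u_n),|z|-u_n\rangle=\int b_n(u_n)|z|-\int b_n(u_n)u_n+o(1).
$$

Apply Fatou's lemma and (6) to the nonnegative functions $b_n(u_n)|z|$. We find that $b(u)z$ is integrable and that

$$
\boxed{\,E(z)-\ell\ \ge\ \int b(u)\,\big(|z|-u\big)\qquad\text{for every }z\in X.\,}
\tag{7}
$$

**Sign and energy.** Take $z=u$ in (7). The left side is at most $0$ and the integrand is nonnegative, so both sides vanish. Thus $\ell=E(u)$ and, since $b>0$, also $u\ge0$ a.e. It follows that $J_n(u_n)\to J(u)$.

**Positivity and the equation.** Take $z=u+th$ in (7), with $h\in X$ and $t>0$. We have $|z|-u\ge th$ on $\{u>0\}$ and $|z|-u=t|h|$ on $\{u=0\}$. Dividing by $t$ and letting $t\to0$ gives

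$$
\langle E'(u),h\rangle-\int_{\{u>0\}}b(u)h\ \ge\ \lambda\beta\int_{\{u=0\}}|h| .
$$

The left side is odd in $h$ and the right side is nonnegative. So both sides vanish for every $h\in X$. The vanishing of the right side for all $h\in C_c^\infty(\Omega)$ shows that $u>0$ a.e. The vanishing of the left side is then (1). ∎

## 4. Proof of Theorem 2

By (5) and the growth of $g$, there is $C_0>0$, independent of $n$ and $\lambda$, that bounds $\int|F_n(u)|$ and $\int G(u)$ on the closed unit ball of $X$. By (4),

$$
J_n(u)\ge M(1)\|u\|^k-C_0\|u\|^r-\lambda C_0\qquad(\|u\|\le1).
\tag{8}
$$

Since $k<r$, we can fix $\rho\in(0,1)$ with $2\sigma:=M(1)\rho^k-C_0\rho^r>0$. Set $\Lambda=\sigma/C_0$ and let $0<\lambda<\Lambda$. Then $J_n\ge\sigma$ on the sphere $\|u\|=\rho$, for every $n$.

Fix a nonzero $w\in C_c^\infty(\Omega)$ with $0\le w\le1$.

**A solution of negative energy.** Since $f_n\ge\beta$ on $[0,1]$, (4) gives

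$$
J_n(tw)\le t^pE(w)-\lambda\beta t\int w\qquad(0\le t\le1).
$$

As $p>1$, there are $t_0\in(0,\rho/\|w\|)$ and $\delta>0$ such that $J_n(t_0w)\le-\delta$ for all $n$.

By weak lower semicontinuity, $J_n$ attains its minimum over the ball $\|u\|\le\rho$ at some $u_n$. By (8),
$$-(1+\lambda)C_0\le J_n(u_n)\le-\delta.$$
In particular $u_n$ is not on the sphere, so $J_n'(u_n)=0$. Lemma 4 gives a weak solution $u$ with $J(u)\le-\delta<0$.

**A solution of positive energy.** For $t\ge0$ and all $n$,

$$
J_n(tw)\le\psi(t):=E(tw)-\int G(tw).
$$

By (4), $\psi(t)\le t^kE(w)-t^r\int G(w)$ for $t\ge1$. So $\psi(T)\le0$ for some $T>\rho/\|w\|$. Since $J_n(0)=0$, Lemma 3 applies with $I=J_n$, $e=Tw$ and $\varepsilon=1/n$. It gives $v_n$ with

$$
\sigma\le J_n(v_n)\le\max_{[0,T]}\psi,\qquad\|J_n'(v_n)\|_{X^*}\le1/n .
$$

Lemma 4 gives a weak solution $v$ with $J(v)\ge\sigma>0$. This proves Theorem 2, and hence Theorem 1. ∎

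## 5. A remark on the convention (S)

This section is not needed for the proof. The embedding $L^H\hookrightarrow L^p$ is used in [11] but is not displayed in its list of hypotheses. Theorem 1 would be false without it.

Take $\Omega=(0,1)^3$, $H(x,s)=x_1^4s^2$, $m=f=1$ and $g(s)=s^2$. The index conditions hold with $p=q=2$, $l_\pm=1$, $\eta=\gamma_\pm=0$ and $r_\pm=3$. The one-dimensional Hardy inequality gives
$$\int x_1^2u^2\le C\int x_1^4\big(u^2+|\nabla u|^2\big).$$
Hence $\int_{\{x_1<\varepsilon\}}x_1^4u^2=O(\varepsilon^2)$ uniformly on bounded subsets of $W^{1,H}$. Together with Rellich's theorem on $\{x_1>\varepsilon\}$, this shows that $W^{1,H}\hookrightarrow L^H$ is compact.

Suppose that a weak solution exists. Fix a nonzero $h\in C_c^\infty(\Omega)$ with $h\ge0$, and test (1) with $h(x_1/\varepsilon,x_2,x_3)$. The Cauchy–Schwarz inequality gives $\lambda\varepsilon\int h\le C\varepsilon^{3/2}$, which fails for small $\varepsilon$. So this problem has no weak solution for any $\lambda>0$.
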